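# The Hosmer–Lemeshow test with many covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hosmer–Lemeshow test checks a logistic regression by comparing observed and expected counts in $G$ groups formed from the fitted risks. Its $\chi^2_{G-2}$ reference distribution was chosen by simulation, and its limit theory treats the number $p$ of covariates as fixed. We determine the null behaviour of the statistic for all $p=o(n)$, where $n$ is the sample size. The covariates are sub-Gaussian and may be dependent, their law is smooth in one direction, and no sparsity is assumed. The underlying residual process equals its classical linearization plus an explicit drift of order $p/\sqrt n$. Hence the classical limit holds when $p^2/n\to0$, and this condition is necessary whenever the drift does not vanish, as for Gaussian covariates. In that case a correct model is rejected with probability tending to one once $p^2/n\to\infty$, even if $p/n$ is a small constant. We also show why $G-2$ degrees of freedom are nearly right below the threshold. A split-sample jackknife restores a chi-squared limit and the classical local power for $p\le n^{\alpha}$, for any fixed $\alpha<1$.

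## 1. Introduction

Logistic regression is routinely used to predict risk from a large number of covariates. The standard check of such a model is the test of Hosmer and Lemeshow (1980), which sorts the observations by fitted risk, cuts them into $G$ groups and forms a Pearson statistic. Using the theory of Moore and Spruill (1975), those authors obtained a weighted chi-squared limit for a fixed number $p<G$ of coefficients. They then proposed the $\chi^2_{G-2}$ approximation on the basis of simulations. The test is now applied with $p$ far larger than $G$.

The available theory does not say when this is legitimate. Stute and Zhu (2002) linearized the residual process behind the statistic for fixed $p$, and Surjanovic et al. (2020) used their result to construct a version with a chi-squared limit. Tan and Zhu (2017) allowed $p$ to diverge in a closely related process, under the condition $p^5/n\to0$. Tests designed for very large $p$ use different statistics and require sparsity (Janková et al., 2020). Simulations of large models have found both conservative behaviour (Surjanovic and Loughin, 2021) and substantial over-rejection (Ebrahim, 2026). The latter paper derives the noncentrality caused by a ridge penalty, but notes that its formula does not explain the over-rejection seen without a penalty.

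We establish three results. First, we expand the residual process uniformly for all $p=o(n)$. The expansion shows that the Hosmer–Lemeshow statistic passes from its classical limit, through a noncentral limit, to divergence as $p^2/n$ moves from zero to infinity. A threshold of the same order is known for the distribution function of residuals in linear models (Portnoy, 1986; Mammen, 1996). Second, we show that the classical limit is always dominated by $\chi^2_{G-2}$ plus one further term, which is typically small, and we give conditions under which this bound is nearly attained. Third, we remove the effect of dimension by a jackknife that needs no knowledge of the covariate distribution.

The main difficulty is that the groups depend discontinuously on coefficients estimated from the same observations. We integrate by parts in all $n$ true indices at once. This replaces the group indicators by smooth functions of the fitted index, which can then be handled by leave-one-out expansions of the kind used by El Karoui et al. (2013) and Sur and Candès (2019). The results are asymptotic, and we report no simulations. When $p/n$ is a small constant we prove that the test fails, but we do not derive a limit law.

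In what follows, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, $\|\cdot\|_F$ is the Frobenius norm, and $\|\xi\|_r=(E\|\xi\|^r)^{1/r}$. We use $\mathbb E_n$ for a sample average, $A^+$ for the Moore–Penrose inverse, $\preceq$ for the positive semidefinite order and $\le_{\rm st}$ for the stochastic order. Chi-squared variables in a sum are independent.

## 2. Goodness-of-fit testing for logistic regression

### 2.1 Data and test statistic

Let $(X_i,Y_i)$, $i=1,\ldots,n$, be independent copies of $(X,Y)$, where $Y\in\{0,1\}$ and the first coordinate of $X\in\mathbb R^p$ equals one. The dimension $p\ge2$ and the law of $(X,Y)$ may depend on $n$. The null hypothesis is
$$
P(Y=1\mid X)=\mu(\eta),\qquad \eta=X^\top\beta,\qquad \mu(t)=(1+e^{-t})^{-1}.
$$
Write $w=\mu'=\mu(1-\mu)$ and $\varepsilon=Y-\mu(\eta)$. Let $\widehat\beta$ be the maximum likelihood estimator and $\widehat\eta_i=X_i^\top\widehat\beta$. Statistics are set to zero when they are undefined. The cumulative residual process is
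$$
R_n(t)=n^{-1/2}\sum_{i=1}^n\{Y_i-\mu(\widehat\eta_i)\}1(\widehat\eta_i\le t).
$$

Fix $G\ge3$. For $0<g<G$, let $\widehat c_g$ be the $\lceil ng/G\rceil$th smallest fitted index, and put $\widehat c_0=-\infty$ and $\widehat c_G=\infty$. Group $g$ consists of the $n_g$ observations with $\widehat c_{g-1}<\widehat\eta_i\le\widehat c_g$, and $\bar\mu_g$ is their average fitted risk. Let $\mathbf R\in\mathbb R^G$ have entries $R_n(\widehat c_g)-R_n(\widehat c_{g-1})$. The Hosmer–Lemeshow statistic is
$$
\widehat C=\sum_{g=1}^G\frac{n\,\mathbf R_g^2}{n_g\bar\mu_g(1-\bar\mu_g)}.
$$

### 2.2 The classical approximation and its degrees of freedom

Let $J=E\{w(\eta)XX^\top\}$, and let $\Pi f=X^\top J^{-1}E\{w(\eta)Xf\}$ be the $w$-weighted projection of $f$ onto the covariates. For fixed $p$, the process $R_n$ is approximated by (Stute and Zhu, 2002)
$$
Z_n(t)=n^{-1/2}\sum_{i=1}^n\varepsilon_i\psi_t(X_i),\qquad \psi_t=1(\eta\le t)-\Pi1(\eta\le t).
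$$
Let $c_g$ be the $g/G$ quantile of $\eta$, with $c_0=-\infty$ and $c_G=\infty$. Let $\mathbf e$ be the vector of indicators $e_g=1(c_{g-1}<\eta\le c_g)$, and let $\mu_g=E\{\mu(\eta)\mid e_g=1\}$. Define
$$
\boldsymbol\psi=\mathbf e-\Pi\mathbf e,\qquad \Sigma=E\{w(\eta)\boldsymbol\psi\boldsymbol\psi^\top\},\qquad D=\operatorname{diag}\{\mu_g(1-\mu_g)/G\}.
$$
The classical approximation to $\widehat C$ is $Q_0=\|D^{-1/2}\Sigma^{1/2}N\|^2$, where $N\sim\mathcal N(0,I_G)$.

To compare $Q_0$ with $\chi^2_{G-2}$, let $\Pi_0$, $\boldsymbol\psi^0$ and $\Sigma_0$ be the versions of $\Pi$, $\boldsymbol\psi$ and $\Sigma$ in which $X$ is replaced by $(1,\eta)^\top$. Put $W=\operatorname{diag}[E\{w(\eta)e_g\}]$ and $\vartheta=\min_gW_{gg}/D_{gg}$. Let $\lambda$ be the fraction of the $w$-weighted variance of $\eta$ that lies within groups.

**Proposition 1.** *Suppose that $\eta$ has a continuous distribution, $X$ has finite second moments and $J$ is nonsingular. Then*
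$$
Q_0\le_{\rm st}\chi^2_{G-2}+\lambda\chi^2_1 .
$$
*If $\Sigma=\Sigma_0$, then also $\vartheta(\chi^2_{G-2}+\lambda\chi^2_1)\le_{\rm st}Q_0$.*

Thus the intercept removes one degree of freedom, and the slope on the index removes most of another. For ten groups and a normal index with small variance, $\lambda$ is about $0.04$ and $\vartheta$ is close to one. The other $p-2$ coefficients can only make $Q_0$ smaller, so the classical approximation cannot explain over-rejection caused by a large $p$.

## 3. Jackknife correction for dimension

### 3.1 The drift of the residual process

The term missing from the classical approximation involves the leverage $\ell(X)=X^\top J^{-1}X$. Define
$$
\tau_n=\frac p{\sqrt n},\qquad b(t)=\frac{E\{\ell(X)w'(\eta)\psi_t\}}{2p},\qquad \mathbf b=\frac{E\{\ell(X)w'(\eta)\boldsymbol\psi\}}{2p}.
$$
We will show that $R_n$ has drift $-\tau_nb$. This is the value that the bias formula of Cordeiro and McCullagh (1991) gives for fixed $p$ and groups chosen in advance. Estimating the groups adds two terms of the same order: each response pulls its own fitted index across the group boundaries, and the other responses blur those boundaries. These two terms cancel.

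### 3.2 Construction of the corrected test

Fix an integer $\nu\ge1$. For each $j=1,\ldots,\nu$, divide the sample, without looking at the data, into $j$ blocks whose sizes differ by at most one. Fit the model separately in each block. Define $R_n^{(j)}$ in the same way as $R_n$, with each $\widehat\eta_i$ taken from the block containing observation $i$. The corrected process is
$$
R_n^*(t)=\sum_{j=1}^\nu(-1)^{j-1}\binom\nu jR_n^{(j)}(t).
$$
These weights cancel bias terms proportional to the first $\nu-1$ powers of the reciprocal block size. The device is the generalized jackknife (Quenouille, 1949; Schucany et al., 1971; Dhaene and Jochmans, 2015). Koltchinskii and Li (2023) and Lin et al. (2024) study related corrections for smooth functionals in high dimensions.

Let $\mathbf R^*$ have entries $R_n^*(\widehat c_g)-R_n^*(\widehat c_{g-1})$, with cutpoints from the full fit. With $\widehat w_i=w(\widehat\eta_i)$ and the group indicators $\widehat{\mathbf e}_i$ of that fit, define
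$$
\widehat\Sigma=\mathbb E_n(\widehat w\,\widehat{\mathbf e}\widehat{\mathbf e}^\top)-\mathbb E_n(\widehat w\,\widehat{\mathbf e}X^\top)\{\mathbb E_n(\widehat wXX^\top)\}^{-1}\mathbb E_n(\widehat wX\widehat{\mathbf e}^\top),\qquad
\widehat C^*=\mathbf R^{*\top}\widehat\Sigma^+\mathbf R^* .
$$
We refer $\widehat C^*$ to $\chi^2_{G-1}$. For $\nu=1$ it is the statistic of Surjanovic et al. (2020).

## 4. Theoretical properties

### 4.1 Null distribution and dimension threshold

The statistics are invariant under nonsingular linear transformations of $X$, so we normalize $E(XX^\top)=I_p$. All constants in the following assumption are independent of $n$.

**Assumption 1.**

(i) The null hypothesis holds, $\|\beta\|\le C_0$, and $E\exp\{(a^\top X)^2/C_0^2\}\le2$ for every unit vector $a$.

(ii) There is a vector $v$ with $v^\top\beta=1$ and $\|v\|\le C_0$ such that, given $X^\circ=X-\eta v$, the index $\eta$ has a positive, infinitely differentiable density $q(\cdot\mid X^\circ)$. For all $k,r\ge1$, $\|(\log q)^{(k)}(\eta\mid X^\circ)\|_r\le C_{k,r}$.

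(iii) For every $M$ there is $c_M>0$ such that, for all large $n$, the marginal density $q_0$ of $\eta$ is at least $c_M$ on $[-M,M]$.

Condition (i) permits dependent covariates and dense coefficients. Condition (ii) asks for smoothness in one direction only. It holds, for example, if one covariate equals a function of the others plus independent normal noise, and the contribution of that noise to $\eta$ has variance bounded away from zero. The other covariates may then be discrete, although purely discrete designs are excluded. Condition (iii) makes the quantiles well determined.

**Theorem 1.** *Under Assumption 1, if $p/n\to0$, then*
$$
\sup_t|R_n(t)-Z_n(t)+\tau_nb(t)|=o_P(1+\tau_n).
$$

**Theorem 2.** *Suppose that Assumption 1 holds.*

*(i) If $\tau_n$ is bounded, then*
$$
\sup_x\Big|P(\widehat C\le x)-P\{\|D^{-1/2}(\Sigma^{1/2}N-\tau_n\mathbf b)\|^2\le x\}\Big|\to0 .
$$

*(ii) If $\tau_n\to\infty$ and $p/n\to0$, then $\widehat C/\tau_n^2-\mathbf b^\top D^{-1}\mathbf b\to0$ in probability.*

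*(iii) For every $b_0>0$ there is $\kappa_1>0$, depending only on $b_0$, $G$ and the constants in Assumption 1, such that $\widehat C\to\infty$ in probability whenever $\tau_n\to\infty$, $p\le\kappa_1n$ and $\liminf\|\mathbf b\|\ge b_0$.*

Theorem 2(i) validates the classical approximation whenever $p^2/n\to0$. If $\mathbf b$ stays away from zero and $p\le\kappa_1n$, that condition is also necessary. Indeed, a positive finite limit of $\tau_n$ increases the mean of the limit law, while $\tau_n\to\infty$ sends the size of the test to one. By part (iii), no fixed number of observations per covariate, however large, protects the test as $n$ grows.

### 4.2 Validity and local power of the corrected test

**Theorem 3.** *Under Assumption 1, if $p\le n^{1-1/(2\nu)-\delta}$ for some $\delta\in(0,1)$, then*
$$
\sup_t|R_n^*(t)-Z_n(t)|=o_P(1).
$$

**Corollary 1.** *Under the conditions of Theorem 3, $\widehat C^*$ converges in distribution to $\chi^2_{G-1}$. Suppose instead that $P(Y=1\mid X)=\mu\{\eta+n^{-1/2}\omega_n(X)\}$ with $\omega_n$ uniformly bounded, and put $\mathbf d=E\{w(\eta)\omega_n(X)\boldsymbol\psi\}$. Then the Kolmogorov distance between the law of $\widehat C^*$ and the $\chi^2_{G-1}$ law with noncentrality $\mathbf d^\top\Sigma^+\mathbf d$ tends to zero.*

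The local power is therefore given by the fixed-dimension formula. Two half-sample fits cover every growth exponent below $3/4$, and a suitable $\nu$ covers any exponent below one. The weights grow quickly with $\nu$, so large orders may be variable in finite samples.

### 4.3 Case of approximately linear conditional means

It remains to show when $\Sigma$ is close to $\Sigma_0$ and when $\mathbf b$ stays away from zero. Consider the conditions
$$
\|\boldsymbol\psi-\boldsymbol\psi^0\|_2\to0,\qquad \operatorname{var}\{\ell(X)\}/p^2\to0. \tag{1}
$$
The first holds exactly if $E(X\mid\eta)$ is affine in $\eta$, which is the linearity condition of Li and Duan (1989). Stute and Zhu (2002) noted the resulting simplification for elliptical designs. Hall and Li (1993) showed that approximate linearity is typical in high dimensions.

**Proposition 2.** *(i) Under Assumption 1 and (1), $\Sigma-\Sigma_0\to0$. If $G\ge4$, then also $\liminf\|\mathbf b\|>0$.*

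*(ii) Let $p\to\infty$ and $X=(1,\xi_2,\ldots,\xi_p)^\top$, where the $\xi_j$ are independent, standardized and uniformly sub-Gaussian. Let the null hypothesis hold with $\|\beta\|$ bounded and $\max_{j\ge2}|\beta_j|\to0$. Suppose that $\sum_{j\in S}\beta_j^2$ is bounded away from zero for a set $S$ of coordinates with positive smooth densities $f_j$, and that $\|(\log f_j)^{(k)}(\xi_j)\|_r\le C_{k,r}$ for all $j\in S$ and $k,r\ge1$. Then Assumption 1 and (1) hold.*

**Remark 1.** After a rotation, part (ii) covers Gaussian covariates with any nonsingular covariance matrix, provided that $p\to\infty$, $E\eta^2$ is bounded and $\operatorname{var}(\eta)$ is bounded away from zero. For these designs and $G\ge4$, the statistic lies asymptotically between the two bounds of Proposition 1 when $p^2/n\to0$. It diverges when $p^2/n\to\infty$ and $p/n\to0$.

## Supplementary material

Proofs of all results, together with the supporting lemmas, are given after the references.

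---

# Supplementary material

Sections S1–S5 prove the results of the main paper. The technical lemmas are stated where they are first needed and are proved in Section S6.

Constants $c,C>0$ may change from line to line and never depend on the sample sizes, the dimension or the threshold $t$. We write $\xi=O_*(x)$ if $\|\xi\|_r\le C_rx$ for every $r$, uniformly in all indices. Such bounds can be added and multiplied, by the Minkowski and Hölder inequalities. We use three standard facts.

**(F1)** If $A_1,\ldots,A_m\in\mathbb R^p$ are i.i.d. with bounded sub-Gaussian norm, then $\|(\mathbb E_m-E)AA^\top\|\le\max(s,s^2)$, where $s=C(p/m)^{1/2}+xm^{-1/2}$, with probability at least $1-2e^{-cx^2}$ (Vershynin, 2012, Theorem 5.39 and Remark 5.40).

**(F2)** Over a class of sets of VC dimension $d$, empirical and true probabilities differ by at most $C(d/m)^{1/2}+x$ with probability at least $1-e^{-2mx^2}$. The empirical process over a bounded VC class of functions is asymptotically equicontinuous in $L^2$, uniformly in the underlying law (van der Vaart and Wellner, 1996, Sections 2.8 and 2.14, with the bounded differences inequality).

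**(F3)** Martingale differences $M_i$ in a Euclidean space satisfy Burkholder's inequality $\|\sum M_i\|_r\le C_r(\sum\|M_i\|_r^2)^{1/2}$ for $r\ge2$, with $C_r$ independent of the dimension.

## S1. Proof of Proposition 1

Use the inner product $E\{w(\eta)f_1f_2\}$. Since $1$ and $\eta$ lie in the span of $X$, we have $\boldsymbol\psi=\boldsymbol\psi^0-\Pi\boldsymbol\psi^0$. Hence $\Sigma\preceq\Sigma_0$.

Let $\phi_0,\phi_1$ be an orthonormal basis of the span of $(1,\eta)$, with $\phi_0$ constant. Put $x_k=W^{-1/2}E\{w(\eta)\mathbf e\phi_k\}$. Then
$$
W^{-1/2}\Sigma_0W^{-1/2}=I_G-x_0x_0^\top-x_1x_1^\top .
$$
The vector $x_k$ gives orthonormal coordinates for the projection of $\phi_k$ onto the span of $\mathbf e$, and this span contains $\phi_0$. Thus $\|x_0\|=1$, $x_0^\top x_1=0$ and $\|x_1\|^2=1-\lambda$. The eigenvalues of the displayed matrix are therefore $0$, $\lambda$, and $1$ with multiplicity $G-2$.

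Jensen's inequality gives $W\preceq D$, so $\vartheta W^{-1}\preceq D^{-1}\preceq W^{-1}$. Both claims follow from monotonicity of eigenvalues. ∎

## S2. Proof of Theorem 1

We work with a block of $m\le n$ observations, with design matrix $\mathbf X$ and processes $R_m$ and $Z_m$. Put $\kappa=p/m$, and assume that $\kappa\le\kappa_0$ for a sufficiently small constant $\kappa_0$. Assumption 1 is in force in Lemmas S1–S5.

To have an estimator that always exists, let $\widetilde\beta$ minimize
$$
L(\gamma)=\sum_{i=1}^m\{\log(1+e^{X_i^\top\gamma})-Y_iX_i^\top\gamma\}+\tfrac12\|\gamma-\beta\|^2 .
$$
This estimator is used only in the proofs. Write $\Delta=\widetilde\beta-\beta$, $\widetilde\eta_i=X_i^\top\widetilde\beta$, $\widetilde\varepsilon_i=Y_i-\mu(\widetilde\eta_i)$ and $H=\nabla^2L(\widetilde\beta)$. The score equation is
$$
\sum_i\widetilde\varepsilon_iX_i=\Delta. \tag{S1}
$$
Let $L_j$, $\widetilde\beta^{(j)}$, $\Delta^{(j)}$ and $H_j$ be the corresponding quantities with observation $j$ removed.

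Fix an integer $k$ and a smooth function $K$ supported on $[-1,1]$, with $\int K=1$ and $\int s^lK(s)\,ds=0$ for $1\le l\le k$. For $0<h\le1$, define
$$
\chi_t(x)=\int1(x\le t-hs)K(s)\,ds,\qquad B_m(t)=E\{\widetilde\varepsilon_1\chi_t(\widetilde\eta_1)\}.
$$

**Lemma S1.** *(i) We have $cI\preceq J\preceq I/4$, and $q_0$ is bounded and Lipschitz.*

*(ii) The vector $a_t=J^{-1}E\{w(\eta)X1(\eta\le t)\}$ satisfies $\|da_t/dt\|\le C(1+|t|)w(t)$. The function $b$ is bounded, and $|b(t)-b(s)|\le C|t-s|^{1/2}$. If $m\to\infty$ and $h\to0$, then $\sup_{|t-s|\le h}|Z_m(t)-Z_m(s)|=o_P(1)$.*

*(iii) The matrix $\Sigma$ annihilates the vector of ones. For large $n$, its other $G-1$ eigenvalues lie in $[c,C]$.*

**Lemma S2.** *(i) We have $\mathbf X=O_*(m^{1/2})$ and $H^{-1}=O_*(1/m)$. Each of $\Delta$, $\widetilde\eta_j-\eta_j$ and $\mathbb E_m\{w(\eta)XX^\top\}-J$ is $O_*(\kappa^{1/2})$.*

*(ii) If a vector $a=O_*(x)$ is a function of the observations other than $j$, then $a^\top(\widetilde\beta-\widetilde\beta^{(j)})=O_*(x/m)$.*

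*(iii) With $u_j=m^{-1}\sum_{i\ne j}\varepsilon_iX_i^\top J^{-1}X_j$,*
$$
\widetilde\eta_j-\eta_j=X_j^\top\Delta^{(j)}+\varepsilon_j\ell(X_j)/m+O_*(\kappa^{3/2})=u_j+O_*(\kappa).
$$

*(iv) As $m\to\infty$, $\widehat\beta$ exists with probability tending to one, and $\max_i|\widehat\eta_i-\widetilde\eta_i|=O_P\{(\kappa/m)^{1/2}\}$. If also $p\to\infty$, then $\mathbb E_m(\widehat\eta-\eta)^2\le C\kappa$ with probability tending to one.*

**Lemma S3.** *Let $\kappa^{1/3}\le h\le1$, and let $f(y,x)$ be $1$ or $y-\mu(x)$. For each $t$,*
$$
\mathbb E_m[f(Y,\widetilde\eta)\{1(\widetilde\eta\le t)-\chi_t(\widetilde\eta)\}]=O_*(m^{-1/2}h^{1/4}+h^k).
$$

**Lemma S4.** *(i) Let $0<h\le1$, and let $F$ be smooth with $|\partial_x^lF(y,x)|\le Ch^{-l}$ for $0\le l\le3$. With $a=J^{-1}E\{\partial_xF(Y,\eta)X\}$,*
$$
\mathbb E_mF(Y,\widetilde\eta)-EF(Y_1,\widetilde\eta_1)=(\mathbb E_m-E)\{F(Y,\eta)+\varepsilon a^\top X\}+O_*\{(\kappa/m)^{1/2}h^{-2}\}.
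$$

*(ii) Uniformly in $t$, $B_m(t)=-\kappa\{b(t)+O(h^{1/2}+\kappa^{1/2}h^{-3})\}$.*

*Proof of Theorem 1.*

*Step 1.* We show that, if $h\to0$ and $h\ge\kappa^{1/5}$, then
$$
\sup_t|R_m(t)-Z_m(t)-m^{1/2}B_m(t)|=o_P(1)+O_P(m^{1/2}h^{k-1}). \tag{S2}
$$
Define
$$
M(t)=\mathbb E_m1(\widetilde\eta\le t),\qquad M^h(t)=\mathbb E_m\chi_t(\widetilde\eta),\qquad S(t)=\mathbb E_m\{\widetilde\varepsilon1(\widetilde\eta\le t)\},
$$
$$
S^h(t)=m^{-1/2}\int Z_m(t-hs)K(s)\,ds+B_m(t),\qquad \epsilon_m=m^{-1/2}h^{1/4}+h^k .
$$
For $F(y,x)=\{y-\mu(x)\}\chi_t(x)$, the vector in Lemma S4(i) is $a=-J^{-1}E\{w(\eta)\chi_t(\eta)X\}$. The linear term there is then the first term of $S^h(t)$. Since $\kappa^{1/2}h^{-2}\le h^{1/2}$, Lemmas S3 and S4(i) show that $M(t)-M^h(t)$ and $S(t)-S^h(t)$ are $O_*(\epsilon_m)$ for each $t$.

Take a grid of mesh at most $h^{k+1}$ on $[-h^{-k},h^{-k}]$, with at most $Ch^{-2k-1}$ points. Using moments of order $8(2k+1)$, both differences are $O_P(h^{-1/8}\epsilon_m)$ uniformly on the grid.

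The function $M$ is monotone, and $|S(t)-S(s)|\le|M(t)-M(s)|$. The functions $M^h$ and $S^h$ have Lipschitz constants at most $Ch^{-1}\{1+\|\mathbb E_m(\varepsilon X)\|\}=O_P(h^{-1})$. On each half-line outside the grid, all four functions oscillate by $O_P(h^k)$, by Chebyshev's inequality for $\eta_i$ and $\widetilde\eta_i$ and the bound on $da_t/dt$. Hence
$$
\sup_t|M(t)-M^h(t)|+\sup_t|S(t)-S^h(t)|=O_P(h^{-1/8}\epsilon_m).
$$

Let $x=\max_i|\widehat\eta_i-\widetilde\eta_i|$. Lemma S2(iv) gives $x/h=O_P(\epsilon_m)$. Therefore, uniformly in $t$,
$$
|m^{-1/2}R_m(t)-S(t)|\le x+M(t+x)-M(t-x)=O_P(h^{-1/8}\epsilon_m).
$$
Finally, $\int Z_m(t-hs)K(s)\,ds=Z_m(t)+o_P(1)$ uniformly, by Lemma S1(ii). This proves (S2).

*Step 2.* Take $m=n$, $h=\kappa^{1/10}$ and $k=21$. Then $n^{1/2}h^{k-1}=\kappa\tau_n=o(\tau_n)$. Lemma S4(ii) gives
$$
B_n(t)=-\kappa\{b(t)+O(\kappa^{1/20})\}. \tag{S3}
$$
Substituting into (S2) completes the proof. ∎

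## S3. Proof of Theorem 2

*Step 1: Parts (i) and (ii).* By Lemma S2, $\mathbb E_n|\widehat\eta-\eta|=o_P(1)$. Since $q_0$ is bounded, the empirical distribution function of the $\widehat\eta_i$ is uniformly consistent for the distribution function of $\eta$. The interior quantiles are bounded, so Assumption 1(iii) gives $\widehat c_g-c_g=o_P(1)$. It follows that
$$
\mathbb E_n\|\widehat{\mathbf e}-\mathbf e\|^2=o_P(1),\qquad n_g\bar\mu_g(1-\bar\mu_g)/n=D_{gg}+o_P(1),
$$
where $D_{gg}\ge W_{gg}\ge c$. Theorem 1 and Lemma S1(ii) now give
$$
\mathbf R=n^{-1/2}\sum_i\varepsilon_i\boldsymbol\psi(X_i)-\tau_n\mathbf b+o_P(1+\tau_n).
$$
The first term is $O_P(1)$, which proves (ii).

For (i), pass to a subsequence along which $\Sigma$, $D$, $\mathbf b$ and $\tau_n$ converge. Since $\boldsymbol\psi=O_*(1)$, Lyapunov's theorem applies. The resulting limit law of $\widehat C$ is continuous by Lemma S1(iii), so the distribution functions converge uniformly.

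*Step 2: Part (iii).* By (ii) and a subsequence argument, we may assume that $\kappa=p/n$ is bounded away from zero. Take $h=\kappa^{1/10}$, $k=21$ and $s=\kappa^2$. For a given $t$, choose smooth functions $F_\pm$, with $l$th derivatives bounded by $Cs^{-l}$, such that
$$
F_-(y,x)\le\{y-\mu(x)\}1(x\le t')\le F_+(y,x)\qquad(t\le t'\le t+s)
$$
and $F_+-F_-\le2\cdot1(t-s<x\le t+2s)$. Lemma S4(i) with bandwidth $s$, together with Lemma S2(iv), gives
$$
\mathbb E_nF_\pm(Y,\widehat\eta)=EF_\pm(Y_1,\widetilde\eta_1)+o_P(1).
$$
Taking expectations in Lemma S3 gives
$$
P(t-s<\widetilde\eta_1\le t+2s)\le C(s/h+h^k)+o(1),\qquad E\{\widetilde\varepsilon_11(\widetilde\eta_1\le t')\}=B_n(t')+O(h^k)+o(1).
$$
Hence $|n^{-1/2}R_n(t')-B_n(t')|\le C\kappa^{3/2}+o_P(1)$ uniformly on $[t,t+s]$. A bounded number of these intervals cover $[c_1-1,c_{G-1}+1]$.

By Lemma S2(iv), with probability tending to one, at most a fraction $C\kappa^{1/3}$ of the observations have $|\widehat\eta_i-\eta_i|>\kappa^{1/3}$. Thus $|\widehat c_g-c_g|\le C\kappa^{1/3}$ with probability tending to one. Combining this with (S3) and the Hölder bound on $b$ gives
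$$
\|n^{-1/2}\mathbf R+\kappa\mathbf b\|\le C\kappa^{21/20}+o_P(1).
$$
Choose $\kappa_1\le\kappa_0$ so small that $C\kappa_1^{1/20}\le\min(1,b_0/2)$. Since $\widehat C\ge4\|\mathbf R\|^2$, the claim follows. ∎

## S4. Proofs of Theorem 3 and Corollary 1

Put $h=(p/n)^{\delta/10}$ and $m_0=\lceil pn^{\delta/2}\rceil$, and choose $k$ so that $h^{k-1}\le1/n$. The same $h$ and $K$ are used for every block size.

**Lemma S5.** *Under the conditions of Theorem 3, there are an integer $d$ independent of $n$ and coefficients $|\alpha_l(t)|\le C$ independent of $m$ such that, for large $n$,*
$$
\sup_t\ \max_{m_0\le m\le n}\Big|B_m(t)-\sum_{l=1}^d\alpha_l(t)(m_0/m)^l\Big|\le C/n .
$$

*Proof of Theorem 3.* Apply (S2) to each block of the $j$th partition, multiply by $(m/n)^{1/2}$ and add. The linear terms sum to $Z_n$. Each block has $1/m=j/n+O(n^{-2})$, so Lemma S5 gives, uniformly in $t$,
$$
R_n^{(j)}(t)=Z_n(t)+n^{1/2}\sum_{l=1}^d\alpha_l(t)(jm_0/n)^l+o_P(1).
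$$
The sum $\sum_{j=1}^\nu(-1)^{j-1}\binom\nu jj^l$ equals one for $l=0$ and zero for $1\le l<\nu$. The drift remaining in $R_n^*$ is therefore $O\{n^{1/2}(m_0/n)^\nu\}=O(n^{-\nu\delta/2})$. ∎

*Proof of Corollary 1.* As in Section S3, Theorem 3 gives
$$
\mathbf R^*=n^{-1/2}\sum_i\varepsilon_i\boldsymbol\psi(X_i)+o_P(1).
$$
Since $p/n\le n^{-\delta}$, Lemma S2 and a union bound give $\max_i|\widehat\eta_i-\eta_i|=o_P(1)$. Thus $\|\mathbb E_n(\widehat wXX^\top)-J\|=o_P(1)$. Also,
$$
\|\mathbb E_n(\widehat w\,\widehat{\mathbf e}X^\top)-E(w\mathbf eX^\top)\|\le n^{-1/2}\|\mathbf X\|(\mathbb E_n\|\widehat w\,\widehat{\mathbf e}-w\mathbf e\|^2)^{1/2}+O_P\{(p/n)^{1/2}\}=o_P(1),
$$
and $\mathbb E_n(\widehat w\,\widehat{\mathbf e}\widehat{\mathbf e}^\top)=W+o_P(1)$. Hence $\widehat\Sigma-\Sigma=o_P(1)$. Both matrices annihilate the vector of ones, so Lemma S1(iii) gives $\widehat\Sigma^+-\Sigma^+=o_P(1)$. The null limit follows.

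The log-likelihood ratio of the local alternative is $n^{-1/2}\sum_i\varepsilon_i\omega_n(X_i)-E(w\omega_n^2)/2+o_P(1)$ under the null. The alternatives are therefore contiguous, and the remainders above stay negligible. Under the alternative, the linear term in $\mathbf R^*$ has mean $\mathbf d+o(1)$ and covariance $\Sigma+o(1)$. Lyapunov's theorem along subsequences completes the proof. ∎

## S5. Proof of Proposition 2

*Part (i).* The first claim is immediate from (1). Condition (1) and self-adjointness of $\Pi_0$ also give
$$
\mathbf b=\frac{E\ell(X)}{2p}\,E\{w(\eta)\varrho(\eta)\mathbf e\}+o(1),\qquad \varrho=(1-2\mu)-\Pi_0(1-2\mu).
$$
Here $E\ell(X)/p=\operatorname{tr}(J^{-1})/p\ge4$.

Suppose that $\mathbf b\to0$ along a subsequence. By Lemma S1(i), tightness and Assumption 1(iii), we may assume that $q_0$ converges to a positive continuous density. The quantiles and the two coefficients of $\Pi_0(1-2\mu)$ then converge as well. The limit of $\varrho$ has weighted mean zero on each of $G$ disjoint intervals, so it has at least $G\ge4$ zeros. By Rolle's theorem, its second derivative $-2w'$ has at least two zeros. This is impossible, since $w'$ vanishes only at the origin.

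*Part (ii).* Assumption 1(i) follows from independence. Put $v_j=\beta_j/\sum_{l\in S}\beta_l^2$ for $j\in S$, and $v_j=0$ otherwise. Then $q(t\mid X^\circ)\propto\prod_{j\in S}f_j(X_j^\circ+tv_j)$, so
$$
(\log q)^{(k)}(\eta\mid X^\circ)=\sum_{j\in S}v_j^k(\log f_j)^{(k)}(\xi_j).
$$
This is $O_*(1)$ by (F3) for $k=1$, where the summands have mean zero, and by Minkowski's inequality for $k\ge2$. Thus Assumption 1(ii) holds.

The proof of Lemma S1(i) does not use Assumption 1(iii), so the densities $q_0$ are uniformly Lipschitz. Lyapunov's theorem then shows that they are uniformly close to normal densities with bounded means and variances in $[c,C]$. This gives Assumption 1(iii).

For a function $\phi$ with bounded first and second derivatives, Taylor expansion in $\beta_j\xi_j$ gives $E\{\xi_j\phi(\eta)\}=\beta_jE\phi'(\eta)+O(\beta_j^2)$. Let $\mathcal V$ be the span of $\beta$ and the first coordinate vector. The distance from $E\{X\phi(\eta)\}$ to $\mathcal V$ is then $O(\max_{j\ge2}|\beta_j|)=o(1)$.

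By smoothing its jumps, $w\psi_g^0$ can be approximated in $L^2$ by such functions, uniformly in $n$. Since $\|E(Xf)\|\le\|f\|_2$, the distance from $E(Xw\psi_g^0)$ to $\mathcal V$ also tends to zero. This vector is orthogonal to $\mathcal V$, so it tends to zero. Hence $\boldsymbol\psi^0-\boldsymbol\psi=\Pi\boldsymbol\psi^0\to0$ in $L^2$.

Finally, independence and bounded fourth moments give $\operatorname{var}\{\ell(X)\}\le C\|J^{-1}\|_F^2\le Cp$. ∎

## S6. Proofs of the technical lemmas

### Proof of Lemma S1

By the Paley–Zygmund and Chebyshev inequalities, there are constants $c$ and $M$ such that
$$
P(|a^\top X|\ge1/2,\ |\gamma^\top X|\le M)\ge c\qquad(\|a\|=1,\ \|\gamma-\beta\|\le1). \tag{S4}
$$
This gives the lower bound on $J$, and $w\le1/4$ gives the upper bound. The variable
$$
\Gamma=\int(|q'|+|q''|)(t\mid X^\circ)\,dt
$$
is $O_*(1)$ by Assumption 1(ii), and it bounds both $\sup_tq$ and $\sup_t|q'|$. Since $q_0(t)=Eq(t\mid X^\circ)$, part (i) follows.

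Next, $da_t/dt=w(t)J^{-1}E\{(X^\circ+tv)q(t\mid X^\circ)\}$. The stated bound follows from the Cauchy–Schwarz inequality in each direction. The bounds on $b$ follow from $\|\ell(X)\|_2\le Cp$, $\|\psi_t\|_2\le C$ and $\|\psi_t-\psi_s\|_2\le C|t-s|^{1/2}$.

Write $Z_m(t)=m^{-1/2}\sum_i\varepsilon_i1(\eta_i\le t)-a_t^\top U$, with $U=m^{-1/2}\sum_i\varepsilon_iX_i$. The first term is asymptotically equicontinuous by (F2). For the second,
$$
|(a_t-a_s)^\top U|^2\le|t-s|\int\{(da_x/dx)^\top U\}^2dx,
$$
and the integral has bounded expectation. This proves (ii).

For (iii), the entries of $\boldsymbol\psi$ sum to $1-\Pi1=0$, and $\Sigma\preceq I/4$. Fix $0<g<G$. We have $Eq(c_g\mid X^\circ)\ge c$ and $\Gamma=O_*(1)$. By the Paley–Zygmund and Markov inequalities, with probability at least $c$, the density $q(\cdot\mid X^\circ)$ is at least $c$ on an interval of fixed length centred at $c_g$. We may take this interval to contain no other cutpoint.

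Given $X^\circ$, the function $\alpha^\top\boldsymbol\psi$ is, on that interval, an affine function of $\eta$ plus a step of height $\alpha_{g+1}-\alpha_g$. Therefore $\alpha^\top\Sigma\alpha\ge c(\alpha_{g+1}-\alpha_g)^2$ for every $g$, which proves (iii). ∎

### Proof of Lemma S2

*Step 1: Strong convexity.* The bounds on $\mathbf X$ and $\mathbb E_m(wXX^\top)-J$ follow from (F1). Also $X_j=O_*(p^{1/2})$, and $\sum_i\varepsilon_iX_i=O_*\{(mp)^{1/2}\}$ by (F3).

The sets in (S4) form a class of VC dimension $O(p)$. By (F2), and a covering argument for sub-Gaussian vectors, there is an event of probability at least $1-Ce^{-c'm}$ on which
$$
\nabla^2L_j(\gamma)\succeq cmI\quad(\|\gamma-\beta\|\le1,\ 1\le j\le m),\qquad \Big\|\sum_i\varepsilon_iX_i\Big\|+\max_j\|X_j\|\le cm/4 .
$$
The Hessian bound holds even without the penalty. On this event, convexity shows that each of $\widehat\beta$, $\widetilde\beta$ and $\widetilde\beta^{(j)}$ exists. Its distance from $\beta$ is at most $(cm)^{-1}$ times the norm of the corresponding gradient at $\beta$, and hence at most $1/4$.

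Off the event, the penalized Hessians are at least $I$ everywhere. In both cases we may use the strong convexity constant $m/\Lambda$, where $\Lambda=1/c$ on the event and $\Lambda=m$ off it. Since $\Lambda=O_*(1)$, we obtain $\Delta,\Delta^{(j)}=O_*(\kappa^{1/2})$ and $H^{-1},H_j^{-1}=O_*(1/m)$.

On the event, $\|\widehat\beta-\widetilde\beta\|\le\|\Delta\|/(cm)$. Multiplying by $\|\mathbf X\|$ proves the first part of (iv). The second part follows because $\|\mathbf X\|\le Cm^{1/2}$ and $\|\sum_i\varepsilon_iX_i\|\le C(mp)^{1/2}$ with probability at least $1-Ce^{-p}$.

*Step 2: Removing one observation.* Put $d_j=\widetilde\varepsilon_jH_j^{-1}X_j$. For $i\ne j$, independence of $X_j$ from $(X_i,H_j)$ and the bound $|\widetilde\varepsilon_j|\le1$ give $X_i^\top d_j=O_*(p^{1/2}/m)$. Since $\nabla L_j(\widetilde\beta)=\widetilde\varepsilon_jX_j=H_jd_j$, Taylor's theorem gives
$$
\|\nabla L_j(\widetilde\beta^{(j)}+d_j)-\nabla L_j(\widetilde\beta)\|\le\|\mathbf X\|\Big\{\sum_{i\ne j}(X_i^\top d_j)^4\Big\}^{1/2}=O_*(p/m).
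$$
On the event of Step 1, both points lie within $1/2$ of $\beta$. Strong convexity therefore yields
$$
\widetilde\beta-\widetilde\beta^{(j)}=d_j+O_*(p/m^2).
$$
This proves (ii), again by independence of $X_j$. It also gives
$$
\widetilde\eta_j-\eta_j=X_j^\top\Delta^{(j)}+\widetilde\varepsilon_jX_j^\top H_j^{-1}X_j+O_*(\kappa^{3/2})=O_*(\kappa^{1/2}), \tag{S5}
$$
which completes (i). By (ii), $X_i^\top\Delta^{(j)}=O_*(\kappa^{1/2})$ for $i\ne j$ as well.

*Step 3: Part (iii).* We have
$$
X_j^\top H_j^{-1}X_j-\ell(X_j)/m=(H_j^{-1}X_j)^\top(mJ-H_j)(J^{-1}X_j/m).
$$
The matrix $mJ-H_j$ is the sum of $\sum_{i\ne j}\{w(\eta_i)-w(X_i^\top\widetilde\beta^{(j)})\}X_iX_i^\top$ and a matrix that is $O_*(m\kappa^{1/2})$. The two outer vectors, and their inner products with each $X_i$ for $i\ne j$, are $O_*(p^{1/2}/m)$. Both parts thus contribute $O_*(\kappa^{3/2})$. Together with $\widetilde\varepsilon_j=\varepsilon_j+O_*(\kappa^{1/2})$ and (S5), this gives the first equality in (iii).

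Expanding (S1) gives
$$
\mathbb E_m(\varepsilon X)=\{\mathbb E_m(wXX^\top)+I/m\}\Delta+O_*(\kappa),
$$
because the remainder has norm at most $m^{-1}\|\mathbf X\|\{\sum_i(\widetilde\eta_i-\eta_i)^4\}^{1/2}$. Hence $\Delta^{(j)}-m^{-1}J^{-1}\sum_{i\ne j}\varepsilon_iX_i=O_*(\kappa)$. This difference is independent of $X_j$, which gives the second equality. ∎

### Proof of Lemma S3

*Step 1: A moment inequality.* Let $\eta_1,\ldots,\eta_m$ be independent with smooth densities $e^{V_i}$. For a locally Lipschitz map $u:\mathbb R^m\to\mathbb R^m$, put
$$
\mathcal Du=\sum_i\{\partial_iu_i+V_i'(\eta_i)u_i\}.
$$
If $r$ is even and $\|u\|_r<\infty$, then
$$
\|\mathcal Du\|_r\le C_r\big\|\,\|\nabla u\|_F\big\|_r+C_r\sum_{l=2}^r\Big\|\Big\{\sum_i|V_i^{(l)}(\eta_i)||u_i|^l\Big\}^{1/l}\Big\|_r , \tag{S6}
$$
where $C_r$ depends only on $r$. For Gaussian variables this is the usual bound on the divergence operator (Nualart, 2006, Section 1.5); see also the moment identities of Privault (2009).

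To prove (S6), first let $u$ be smooth with compact support. For small $s$, the map $x\mapsto x+su(x)$ is a diffeomorphism of $\mathbb R^m$. Therefore
$$
E\Big[\det(I+s\nabla u)\exp\sum_i\{V_i(\eta_i+su_i)-V_i(\eta_i)\}\Big]=1 .
$$
The logarithm of the integrand has Taylor coefficients
$$
A_l=\frac{(-1)^{l-1}}l\operatorname{tr}\{(\nabla u)^l\}+\frac1{l!}\sum_iV_i^{(l)}(\eta_i)u_i^l,\qquad A_1=\mathcal Du .
$$
Differentiate $r$ times at $s=0$. With $A=\max_{2\le l\le r}|A_l|^{1/l}$, this gives
$$
EA_1^r\le C_r\sum_{j=0}^{r-2}E(|A_1|^jA^{r-j}).
$$
Hölder's inequality yields $\|A_1\|_r\le C_r\|A\|_r$. Since $|\operatorname{tr}\{(\nabla u)^l\}|\le\|\nabla u\|_F^l$ for $l\ge2$, we obtain (S6). Mollification extends the inequality to compactly supported Lipschitz maps. Smooth cutoffs on expanding balls, with dominated convergence and Fatou's lemma, extend it to the general case.

We apply (S6) conditionally on all the pairs $(X_i^\circ,Y_i)$. The $\eta_i$ are then independent, with densities proportional to $q(x\mid X_i^\circ)\mu(x)^{Y_i}\{1-\mu(x)\}^{1-Y_i}$. Thus $V_i^{(l)}(\eta_i)=O_*(1)$ for every $l\ge1$.

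*Step 2: Derivatives of the fitted indices.* Regard all statistics as functions of $\boldsymbol\eta=(\eta_1,\ldots,\eta_m)^\top$, with $X_i=X_i^\circ+\eta_iv$. Call a smooth scalar statistic *regular* if it and its derivatives of every order are $O_*(1)$. Here derivatives are measured in the operator norm of multilinear maps on Euclidean space. Regularity is preserved by sums, products, $\partial_i$, and composition with smooth functions that are bounded along with all their derivatives.

We claim that $\widetilde\eta_i$ is regular. Put $\mathbf A=m^{-1/2}\mathbf X$ and $\zeta(\boldsymbol\eta,z)=\boldsymbol\eta+\mathbf Az$. By (S1), $z=m^{1/2}\Delta$ solves
$$
\Psi(\boldsymbol\eta,z):=\mathbf A^\top\{\mathbf Y-\mu(\zeta)\}-z/m=0,
$$
where $\mathbf Y$ is the response vector and $\mu$ acts coordinatewise. The matrix $\mathbf A$ is affine in $\boldsymbol\eta$, with derivative of norm at most $Cm^{-1/2}$. At the solution, $\mathbf A=O_*(1)$, $z=O_*(m^{1/2})$ and $\|\mathbf Y-\mu(\zeta)\|\le m^{1/2}$. The $l$th derivative of the coordinatewise map $\mu$ has norm at most $\sup|\mu^{(l)}|$, because the norm of an entrywise product is at most the product of the norms.

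It follows that all derivatives of $\zeta$ and $\Psi$ of positive order are $O_*(1)$ at the solution. Moreover, $\partial_z\Psi=-H/m$ has inverse $O_*(1)$. Repeated implicit differentiation shows that all derivatives of positive order of $z(\boldsymbol\eta)$ are $O_*(1)$. The same then holds for $\zeta\{\boldsymbol\eta,z(\boldsymbol\eta)\}=(\widetilde\eta_i)_{i\le m}$, which proves the claim.

Differentiating (S1) once gives
$$
\rho_i:=\partial_i\widetilde\eta_i=v^\top\widetilde\beta+X_i^\top H^{-1}\{\widetilde\varepsilon_iv-w(\widetilde\eta_i)(v^\top\widetilde\beta)X_i\}=1+O_*(\kappa^{1/2}).
$$
Let $\iota$ be smooth and bounded along with all its derivatives, with $\iota(x)=1/x$ for $x\ge1/2$. Then $\iota(\rho_i)$ is regular, and
$$
|1-\rho_i\iota(\rho_i)|\le C|\rho_i-1|^{2k}=O_*(h^k). \tag{S7}
$$

*Step 3: Repeated integration by parts.* Put $\varphi_0(x)=1(x\le t)-\chi_t(x)$ and $\varphi_{l+1}(x)=\int_{-\infty}^x\varphi_l$. The conditions on $K$ imply that the moments of $\varphi_0$ of orders $0,\ldots,k-1$ vanish. Hence, for $l\le k$, the function $\varphi_l$ is supported on $[t-h,t+h]$ and bounded by $Ch^l$.

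The number of $\widetilde\eta_i$ in this interval is at most
$$
\sum_i1(|\eta_i-t|\le2h)+h^{-2}\sum_i(\widetilde\eta_i-\eta_i)^2=O_*(mh).
$$
Here we used that $q_0$ is bounded, $mh\ge1$ and $\kappa\le h^3$.

For regular $a_i$ and $l<k$, take $u_i=a_i\iota(\rho_i)\varphi_{l+1}(\widetilde\eta_i)$. Then, almost everywhere,
$$
\mathcal Du=\sum_ia_i\rho_i\iota(\rho_i)\varphi_l(\widetilde\eta_i)+\sum_ia_i^+\varphi_{l+1}(\widetilde\eta_i),\qquad a_i^+=\{\partial_i+V_i'(\eta_i)\}\{a_i\iota(\rho_i)\},
$$
and $a_i^+$ is again regular. Both $u_i$ and $\nabla u_i$ are $O_*(1)$, and they vanish unless $|\widetilde\eta_i-t|\le h$. By the Cauchy–Schwarz inequality, $\|\nabla u\|_F^2$ and each sum over $i$ in (S6) are $O_*(mh^{1/2})$. Therefore $\mathcal Du=O_*(m^{1/2}h^{1/4})$. Together with (S7), this gives
$$
\sum_ia_i\varphi_l(\widetilde\eta_i)=-\sum_ia_i^+\varphi_{l+1}(\widetilde\eta_i)+O_*(m^{1/2}h^{1/4}+mh^k).
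$$
Start from $a_i=f(Y_i,\widetilde\eta_i)$ and apply this identity $k$ times. The final sum is $O_*(mh^k)$, which proves the lemma. ∎

### Proof of Lemma S4

*Step 1: Fluctuations.* Put $\Phi_i(x)=F(Y_i,x)+a^\top X_i\{Y_i-\mu(x)\}$. The choice of $a$ gives
$$
E\{\Phi_i'(\eta_i)X_i\}=0. \tag{S8}
$$
Since $\|a\|\le C/h$, we have $\sup_x|\Phi_i^{(l)}(x)|=O_*(h^{-l})$ for $1\le l\le3$. By (S1),
$$
\sum_iF(Y_i,\widetilde\eta_i)=\sum_i\Phi_i(\eta_i)+T-a^\top\Delta,\qquad T=\sum_i\{\Phi_i(\widetilde\eta_i)-\Phi_i(\eta_i)\}. \tag{S9}
$$

Let $T^{(j)}$ be $T$ computed without observation $j$, and put $U_j=\sum_{i\ne j}\Phi_i'(X_i^\top\widetilde\beta^{(j)})X_i$. By (S8) and (F3), $\sum_{i\ne j}\Phi_i'(\eta_i)X_i=O_*(m\kappa^{1/2}/h)$. Replacing $\eta_i$ by $X_i^\top\widetilde\beta^{(j)}$ changes this vector by at most $\|\mathbf X\|\,O_*(m^{1/2}\kappa^{1/2}h^{-2})$. Thus $U_j=O_*(m\kappa^{1/2}h^{-2})$.

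Taylor's theorem and Lemma S2(ii), applied to $U_j$ and to each $X_i$ with $i\neq j$, give
$$
T-T^{(j)}=\Phi_j(\widetilde\eta_j)-\Phi_j(\eta_j)+U_j^\top(\widetilde\beta-\widetilde\beta^{(j)})+O_*(\kappa h^{-2})=O_*(\kappa^{1/2}h^{-2}).
$$
The $j$th Doob martingale difference of $T$ has $L^r$ norm at most $2\|T-T^{(j)}\|_r$. By (F3), $T-ET=O_*\{(m\kappa)^{1/2}h^{-2}\}$. Since $a^\top\Delta=O_*(\kappa^{1/2}/h)$, part (i) follows from (S9).

*Step 2: The mean.* Take $F(y,x)=\{y-\mu(x)\}\chi_t(x)$, and write
$$
\bar\psi=\chi_t(\eta)+a^\top X=\int\psi_{t-hs}K(s)\,ds .
$$
Dropping the observation index, at $x=\eta$ we have
$$
\Phi=\varepsilon\bar\psi,\qquad \Phi'=-w\bar\psi+\varepsilon\chi_t',\qquad \Phi''=-w'\bar\psi-2w\chi_t'+\varepsilon\chi_t''.
$$
Expand $\Phi_1(\widetilde\eta_1)$ to second order about $\eta_1$. Use the first form of Lemma S2(iii) in the linear term and the second form in the quadratic term. The term $\Phi_1'(\eta_1)X_1^\top\Delta^{(1)}$ has mean zero by (S8) and independence. Also $E(u_1^2\mid X_1,Y_1)=(m-1)\ell(X_1)/m^2$. Hence (S9) gives
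$$
B_m(t)=m^{-1}E[\ell(X)\{\varepsilon\Phi'(\eta)+\tfrac12\Phi''(\eta)\}]+O(\kappa^{3/2}h^{-3}).
$$
Given $X$, the expression in braces has mean
$$
w\chi_t'-\tfrac12w'\bar\psi-w\chi_t'=-\tfrac12w'\bar\psi .
$$
The leading term of $B_m(t)$ is therefore $-\kappa\int b(t-hs)K(s)\,ds$. The Hölder bound on $b$ proves (ii). ∎

### Proof of Lemma S5

Let $m_0\le m\le n$, so that $\kappa\le n^{-\delta/2}$ and $\kappa^{1/2}/h\le n^{-3\delta/20}$. Write $\xi=O_+(x)$ if $\xi=O_*(n^sx)$ for every $s>0$. These bounds are preserved by maxima over $n$ indices.

*Step 1: A polynomial approximation to the estimator.* Fix an integer $r$, and put $\mu_r(x,u)=\sum_{l=1}^r\mu^{(l)}(x)u^l/l!$. Define
$$
\mathcal T(z)=z+J^{-1}\big(\mathbb E_m[X\{\varepsilon-\mu_r(\eta,X^\top z)\}]-z/m\big),\qquad z_0=0,\quad z_{l+1}=\mathcal T(z_l).
$$
Let $z_l^{(j)}$ be the iterates obtained by omitting the $j$th summand. Call a random vector $z$ *flat* if $\max_i|X_i^\top z|=O_+(\kappa^{1/2})$. For flat $z$ and $z'$,
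$$
\mu_r(\eta_i,X_i^\top z)-\mu_r(\eta_i,X_i^\top z')=\{w(\eta_i)+O_+(\kappa^{1/2})\}X_i^\top(z-z')
$$
uniformly in $i$. Lemma S2(i) then gives
$$
\|\mathcal T(z)-\mathcal T(z')\|\le O_+(\kappa^{1/2})\|z-z'\|. \tag{S10}
$$

We show by induction that $z_l=O_+(\kappa^{1/2})$ and $z_l-z_l^{(j)}=O_+(p^{1/2}/m)$. Both bounds are trivial for $l=0$. If they hold for $l$, independence gives
$$
X_j^\top z_l=X_j^\top z_l^{(j)}+O_+(\kappa)=O_+(\kappa^{1/2}).
$$
Thus $z_l$ is flat, and so is each $z_l^{(j)}$. Now (S10) and $\mathcal T(0)=O_*(\kappa^{1/2})$ give the first bound for $l+1$. The second follows from (S10), since the omitted summand is $O_+(p^{1/2}/m)$.

The vector $\Delta$ is flat by Lemma S2(i). By (S1) and Taylor's theorem, $\mathcal T(\Delta)-\Delta=O_+(\kappa^{(r+1)/2})$. Iterating (S10) gives $z_r-\Delta=O_+(\kappa^{(r+1)/2})$.

*Step 2: Dependence on the block size.* With $F(y,x)=\{y-\mu(x)\}\chi_t(x)$, define
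$$
P_m=\mathbb E_m\sum_{l=0}^r\partial_x^lF(Y,\eta)(X^\top z_r)^l/l! .
$$
Step 1 and Taylor's theorem give $\mathbb E_mF(Y,\widetilde\eta)-P_m=O_+\{(\kappa^{1/2}/h)^{r+1}\}$. For $r$ large enough, depending only on $\delta$, we obtain $|B_m(t)-EP_m|\le C/n$.

The statistic $P_m$ is a finite sum of $V$-statistics multiplied by powers of $1/m$. Their orders and these powers are bounded in terms of $r$, and their kernels do not depend on $m$. Grouping indices by their pattern of equalities shows that $EP_m$ is a polynomial in $1/m$, of degree at most some $d$ depending only on $r$. Its constant term is obtained by replacing every $\mathbb E_m$ by $E$ and dropping $z/m$. All iterates then vanish, so the constant term is $EF(Y,\eta)=0$.

Write $EP_m=\sum_{l=1}^d\alpha_l(t)(m_0/m)^l$. Since $F$ is bounded, $|EP_m|\le C$ at $m=m_0,2m_0,\ldots,(d+1)m_0$, and these sizes are at most $n$ for large $n$. Lagrange interpolation at $1,1/2,\ldots,1/(d+1)$ gives $|\alpha_l(t)|\le C$. ∎
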